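# A direct proof of Kotrbatý's formula for the Spin(9)-invariant 8-form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotrbatý expressed the Spin(9)-invariant 8-form on $\mathbb O^2$ through the two octonion-valued coordinate 1-forms. We give a short, elementary proof of his theorem. Right multiplications by these two forms obey the Weyl relation $xy-yx=h$, and this reduces the invariance to an identity between two quadratic polynomials. The proof needs no representation theory and no multiplication table, and it does not assume that an invariant form exists.

## 1. The theorem

The group $\mathrm{Spin}(9)\subset SO(\mathbb O^2)$ is generated by the maps
$$I_{r,u}(p,q)=(rp+qu,\ p\bar u-rq),\qquad r\in\mathbb R,\quad u\in\mathbb O,\quad r^2+|u|^2=1.$$
See [H, Lemma 14.77]; this is also the model used in [K].

An *octonion-valued form* is an element of $\mathbb O\otimes\bigwedge(\mathbb O^2)^*$. The product is $(a\otimes\varphi)(b\otimes\psi)=ab\otimes(\varphi\wedge\psi)$, and we usually omit wedge signs. Conjugation and $\operatorname{Re}$ act on the factor $\mathbb O$. Fix an orthonormal basis $e_0=1,e_1,\dots,e_7$ of $\mathbb O$. The two projections $\mathbb O^2\to\mathbb O$ are the 1-forms $dx=\sum e_i\,dx^i$ and $dy=\sum e_i\,dy^i$. With $\mathcal F(a,b,c,d)=((\bar ab)\bar c)d$, put
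$$\begin{aligned}
\Psi_{40}&=\mathcal F(dx,dx,dx,dx), &\qquad \Psi_{31}&=\mathcal F(dy,dx,dx,dx),\\
\Psi_{13}&=\mathcal F(dx,dy,dy,dy), & \Psi_{04}&=\mathcal F(dy,dy,dy,dy).
\end{aligned}$$

**Theorem** (Kotrbatý [K]). *The form*
$$\Psi_8=\Psi_{40}\overline{\Psi_{40}}+4\,\Psi_{31}\overline{\Psi_{31}}-5\left(\Psi_{31}\Psi_{13}+\overline{\Psi_{13}}\;\overline{\Psi_{31}}\right)+4\,\Psi_{13}\overline{\Psi_{13}}+\Psi_{04}\overline{\Psi_{04}}$$
*is real, non-zero and $\mathrm{Spin}(9)$-invariant. It is therefore a non-trivial real multiple of the canonical 8-form $\Psi$.*

Here $\Psi$ is by definition a generator of the space of invariant 8-forms, which is one-dimensional by Brown and Gray [BG]. This classical fact is needed only to phrase the last sentence of the theorem. For completeness, the Appendix reproves it.

### Previous work

Brown and Gray [BG] and Berger [B] gave integral formulas for $\Psi$. Castrillón López, Gadea and Mykytyuk [CGM] and Parton and Piccinni [PP1] expressed it as a quartic polynomial in 36 real 2-forms. These descriptions, and the theorem above, are surveyed in [PP2].

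The only proof of the theorem that I know is the one in [K]. It shows by the Moufang identities that the five summands of $\Psi_8$ are Spin(8)-invariant. It then obtains Spin(9)-invariance indirectly, from three further inputs:

1. The Spin(8)-invariant 8-forms make up a space of dimension 5. This is derived from highest-weight decompositions of exterior powers and the triality automorphism.
2. A non-zero Spin(9)-invariant 8-form is already known to exist. It must then be a combination of the five summands.
3. The identity $\operatorname{Re}(\Psi_{40}\Psi_{40})=-\frac35\Psi_{40}\overline{\Psi_{40}}$ holds. This is proved by counting quadruples of basis octonions, and it serves to find the coefficients.

### What is new

The proof below removes all three inputs. It checks invariance directly, using three rules for iterated products of $dx$ and $dy$ (Section 2) and one computation in a Weyl algebra (Step 3 of Section 3).

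From [K] I keep the skew-symmetry argument in Step 1 and the Moufang computation in Step 2, and both are proved again here. That Clifford relations become Weyl relations when the coefficients anticommute is a familiar principle of superalgebra. What is new is its use to verify this formula.

### Facts about octonions

We use only textbook facts [H, Chapter 6]. The norm is multiplicative, $\overline{ab}=\bar b\bar a$, any two octonions generate an associative subalgebra, and
$$\langle a,b\rangle=\operatorname{Re}(a\bar b)=\langle\bar a,\bar b\rangle,\qquad \langle a,bc\rangle=\langle a\bar c,b\rangle,\tag{O1}$$
$$(a\bar b)c+(a\bar c)b=(ab)\bar c+(ac)\bar b=2\langle b,c\rangle a,\tag{O2}$$
$$(ua)(bu)=u(ab)u,\qquad (uau)b=u(a(ub)).\tag{O3}$$
We write $R_u$ for right multiplication by $u$.

For forms $\alpha=\sum e_i\alpha_i$ and $\beta=\sum e_i\beta_i$, put $\langle\alpha,\beta\rangle=\operatorname{Re}(\alpha\bar\beta)=\sum\alpha_i\wedge\beta_i$. In even degrees this pairing is symmetric and $\overline{\alpha\beta}=\bar\beta\bar\alpha$. Hence $\Psi_8$ is real, and
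$$\Psi_8=P_0+4P_2-10P_4+4P_6+P_8,$$
where
$$\begin{gathered}
P_0=\langle\Psi_{40},\Psi_{40}\rangle,\qquad P_2=\langle\Psi_{31},\Psi_{31}\rangle,\qquad P_4=\langle\Psi_{31},\overline{\Psi_{13}}\rangle,\\
P_6=\langle\Psi_{13},\Psi_{13}\rangle,\qquad P_8=\langle\Psi_{04},\Psi_{04}\rangle .
\end{gathered}$$
The form $P_j$ has degree $j$ in $dy$.

## 2. Three rules for words

To a word $w=z_1\cdots z_k$ in the letters $x,y$, attach the $k$-forms
$$[w]=\bigl(\bigl((\overline{dz_1}\,dz_2)\,\overline{dz_3}\bigr)\,dz_4\bigr)\cdots,\qquad \tau(w)=\operatorname{Re}[w].$$
The product is taken from left to right, and the factors in odd positions are conjugated. The empty word gives $1$. We extend both maps linearly. Thus
$$\Psi_{40}=[x^4],\qquad \Psi_{31}=[yx^3],\qquad \Psi_{13}=[xy^3],\qquad \Psi_{04}=[y^4].$$
Let $\tilde w$ be the word $w$ read backwards, and let
$$\eta=2\sum_i dx^i\wedge dy^i=2\langle[x],[y]\rangle .$$

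**Rule 1 (commutation).** *For all words $v,w$, we have $[v(xy-yx)w]=\eta\,[vw]$.*

*Proof.* For any form $\alpha$, (O2) gives
$$(\alpha\,\overline{dx})\,dy-(\alpha\,\overline{dy})\,dx=\sum_{i,j}\bigl((\alpha\bar e_i)e_j+(\alpha\bar e_j)e_i\bigr)\,dx^i dy^j=\eta\,\alpha .$$
The same holds with the bars on the last factors instead. Take $\alpha=[v]$ and multiply on the right by the remaining factors. The real 2-form $\eta$ commutes and associates with everything. ∎

Let $W$ be the associative algebra generated by $x$, $y$ and a central element $h$, subject to $xy-yx=h$. By Rule 1, setting $[h^kw]=\eta^k[w]$ makes $[\,\cdot\,]$ and $\tau$ well defined on $W$. **From now on we compute with words in $W$.** There, by induction,
$$x^ly=yx^l+lh\,x^{l-1},\qquad y^lx=xy^l-lh\,y^{l-1}\qquad(l\ge1).\tag{1}$$

**Rule 2 (reversal).** *If $v$ has even length and $w$ has length $2k$, then*
$$\langle[v],[w]\rangle=(-1)^k\,\tau(v\tilde w).$$
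*In particular, $\tau(w)=(-1)^k\tau(\tilde w)$.*

*Proof.* Expand in the basis. By (O1), move the $2k$ octonion factors of $[w]$ into the left slot, starting with the last. They arrive in the order, and with the conjugations, prescribed by $[v\tilde w]$, and they leave $1$ in the right slot. Reversing the $2k$ accompanying real 1-forms gives the sign $(-1)^{k(2k-1)}=(-1)^k$. For the last claim, take $v$ empty. ∎

**Rule 3 (fifth power).** *We have $[x^5]=5\,\tau(x^4)\,[x]$.*

*Proof.* Rule 2 gives $\tau(yx^5)=-\tau(x^5y)$. Hence, by (1),
$$2\langle[x^5],[y]\rangle=2\tau(x^5y)=\tau(x^5y-yx^5)=5\eta\,\tau(x^4)=10\,\bigl\langle\tau(x^4)[x],[y]\bigr\rangle .$$
So $\gamma=[x^5]-5\tau(x^4)[x]$ satisfies $0=\langle\gamma,\overline{dy}\rangle=\sum\pm\gamma_i\wedge dy^i$. The components $\gamma_i$ involve only $dx^0,\dots,dx^7$, so they all vanish. ∎

## 3. Proof of the theorem

By Rule 2,
$$P_0=\tau(x^8),\qquad P_2=\tau(yx^6y).$$

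### Step 1. The form $\Psi_8$ is not zero

Expand $\tau(x^8)$ in the basis. Only terms with eight distinct indices survive. By (O2), their octonion coefficients change sign when two adjacent indices are exchanged. Therefore
$$P_0=\pm\,8!\,\operatorname{Re}T(1)\;dx^0\cdots dx^7,\qquad T=R_{e_7}\cdots R_{e_1}.$$
By (O2), the seven factors of $T$ anticommute and have square $-1$. So $T^2=1$, and $T$ commutes with each of its factors, hence with every $R_a$. It follows that $T(a)=T(1)a$. Thus $T(1)^2=T(T(1))=1$, and $T(1)=\pm1$. So $P_0\ne0$, and therefore $\Psi_8\neq0$.

### Step 2. Invariance under $\sigma_u=I_{0,u}$ for $|u|=1$

We have $\sigma_u^*dx=dy\,u$ and $\sigma_u^*dy=dx\,\bar u$. By (O3),
$$\mathcal F(a\bar u,bu,cu,du)=\bigl((u(\bar ab)u)(\bar u\bar c)\bigr)(du)=\bigl(u((\bar ab)\bar c)\bigr)(du)=u\,\mathcal F(a,b,c,d)\,u .$$
By multilinearity this holds for forms too. Applying it to $u$ and to $\bar u$, we get
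$$\sigma_u^*\Psi_{31}=u\,\Psi_{13}\,u,\qquad \sigma_u^*\overline{\Psi_{13}}=u\,\overline{\Psi_{31}}\,u .$$
Since $a\mapsto uau$ and conjugation are isometries, $\sigma_u^*$ exchanges $P_2$ with $P_6$ and fixes $P_4$.

It also exchanges $P_0$ with $P_8$. Indeed, these are equal multiples of $dx^0\cdots dx^7$ and $dy^0\cdots dy^7$, and the isometries $R_u,R_{\bar u}$ have determinant $1$ because the unit sphere is connected. Thus $\sigma_u^*\Psi_8=\Psi_8$.

### Step 3. Invariance under real rotations

Let $E$ and $F$ be the degree-zero derivations of the algebra of forms that vanish on constants and satisfy
$$E\,dx^i=dy^i,\quad E\,dy^i=0,\qquad F\,dy^i=dx^i,\quad F\,dx^i=0.$$
The rotations $(p,q)\mapsto(p\cos t+q\sin t,\ q\cos t-p\sin t)$ act on forms by $\exp t(E-F)$. Since $FP_0=EP_8=0$,
$$(E-F)\Psi_8=(EP_0-4FP_2)+(4EP_2+10FP_4)-(4FP_6+10EP_4)-(FP_8-4EP_6).$$
The swap $\sigma_1$ exchanges $E$ with $F$, and $P_j$ with $P_{8-j}$. So it suffices to prove
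$$EP_0=4FP_2\qquad\text{and}\qquad 4EP_2+10FP_4=0.\tag{2}$$

On $[w]$, the derivations act letter by letter, with $Ex=y$, $Fy=x$ and $Ey=Fx=0$. By (1), the $k$ terms $x^lyx^{k-1-l}$ of $E(x^k)$ form an arithmetic progression in $W$. So do the terms of $F(y^k)$. Summing these progressions gives
$$\begin{aligned}
E(x^8)&=4(x^7y+yx^7), &\qquad E(x^6)&=3(x^2yx^3+x^3yx^2),\\
E(x^5)&=5\,x^2yx^2, & F(y^3)&=3\,yxy,\\
E(x^4)&=2(x^3y+yx^3).
\end{aligned}$$

The first identity in (2) is now immediate:
$$EP_0=4\,\tau(x^7y+yx^7)=4F\tau(yx^6y)=4FP_2.$$

For the second, we write both terms as values of $\tau$. First,
$$4EP_2=12\,\tau(yx^2yx^3y+yx^3yx^2y).\tag{3}$$
Next, put $A=\tau(x^4)\,\tau(xy^3)$ and $B=\tau(yx^3)\,\tau(xyxy)$. Using $\bar\beta=2\operatorname{Re}\beta-\beta$ and Rule 2, we find
$$\begin{aligned}
FP_4&=\bigl\langle[x^4],\overline{[xy^3]}\bigr\rangle+3\bigl\langle[yx^3],\overline{[xyxy]}\bigr\rangle\\
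&=2A+6B-\tau(x^4y^3x+3\,xyxyx^3y).
\end{aligned}\tag{4}$$

Rule 3 lets us eliminate $A$ and $B$. By Rule 2, $E\tau(x^4)=4\tau(yx^3)$. So Rule 3 and its image under $E$ read
$$[x^5]=5\tau(x^4)[x],\qquad [x^2yx^2]=4\tau(yx^3)[x]+\tau(x^4)[y].$$
All bracketed words here have odd length, so appending a letter means the same right multiplication for each of them. Append $y^3$ in the first equation and $yxy$ in the second, and take real parts. We have $\tau(y^2xy)=\tau(xy^3)$, because $y^2xy=xy^3-2hy^2$ and $\tau(y^2)=0$ by Rule 2. We obtain
$$\tau(x^5y^3)=5A,\qquad \tau(x^2yx^2yxy)=4B+A.\tag{5}$$
Since $10(2A+6B)=5A+15(4B+A)$, equations (3)–(5) give $4EP_2+10FP_4=\tau(Z)$, where
$$Z=12\,(yx^2yx^3y+yx^3yx^2y)+x^5y^3+15\,x^2yx^2yxy-10\,x^4y^3x-30\,xyxyx^3y .$$

We claim that $Z=0$ in $W$. Put $n=yx$ and $n_l=n+lh$. These elements commute with one another, and (1) says that $x^ly=n_l\,x^{l-1}$. Applying this rule from left to right gives
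$$\begin{aligned}
yx^2yx^3y&=n\,n_1n_3\,x^2, &\qquad yx^3yx^2y&=n\,n_2n_3\,x^2,\\
x^5y^3&=n_5n_4n_3\,x^2, & x^2yx^2yxy&=n_2n_3n_3\,x^2,\\
x^4y^3x&=n_4n_3n_2\,x^2, & xyxyx^3y&=n_1n_1n_3\,x^2 .
\end{aligned}$$
All six have the right factor $n_3x^2$. The claim therefore follows from
$$12\,n(n_1+n_2)+n_4n_5+15\,n_2n_3\;=\;40n^2+120nh+110h^2\;=\;10\,n_2n_4+30\,n_1^2 .$$
This proves (2).

### Step 4. Conclusion

The real rotations and $\sigma_1$ generate $O(2)$, which contains every $I_{r,s}$ with $s$ real. By Steps 2 and 3, these maps preserve $\Psi_8$.

Now take any generator $I_{r,u}$. Since $u$ lies in a subalgebra isomorphic to $\mathbb C$, we can write $u=sc^2$ with $s=|u|$ and $|c|=1$. Then
$$\sigma_c\,I_{-r,s}\,\sigma_c\,(p,q)=\sigma_c\bigl(-r\,qc+s\,p\bar c,\ \ s\,qc+r\,p\bar c\bigr)=(rp+qu,\ p\bar u-rq)=I_{r,u}(p,q).$$
So every generator of $\mathrm{Spin}(9)$ preserves the non-zero real form $\Psi_8$. ∎

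## Appendix. Uniqueness of the invariant form

Nothing above depends on this appendix. It shows that the invariant 8-forms make up a space of dimension at most one. Together with Section 3, this recovers the theorem of Brown and Gray. The idea that a Casimir operator, here that of $\mathfrak{so}(9,1)$, is scalar on an exterior power goes back to Kostant [Ko].

Identify $V=\mathbb O^2$ with its dual. Put $I_i=I_{0,e_i}$ for $0\le i\le7$, and $I_8=I_{1,0}$. By (O1) and (O2), these are nine anticommuting symmetric involutions. Let $D(M)$ be the derivation of $\bigwedge V$ induced by $M\in\operatorname{End}V$, and set
$$C=\sum_aD(I_a)^2-\sum_{a<b}D(I_aI_b)^2 .$$

*The operator $C$ equals $192$ on $\bigwedge^8V$.* Expand the squares on $V^{\otimes8}$. This gives $C=8(9+36)+2\sum_{k<l}K_{kl}$, where $K_{kl}$ acts in the slots $k,l$ by
$$K=S-\tfrac12(S^2-9),\qquad S=\sum_aI_a\otimes I_a .$$
View $\bigwedge^2V$ as the space of skew matrices, so that $S(M)=\sum_a I_aMI_a$. The $36+84=120$ products of two or three distinct $I_a$ are skew. They are orthogonal for the trace form, because a product of between one and six distinct $I_a$ anticommutes with some $I_b$ and so is traceless. Hence they form a basis of $\bigwedge^2V$. The operator $S$ acts by $5$ on the double products and by $-3$ on the triple products. In both cases $K=-3$. Thus $C=360-6\cdot28=192$.

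*A non-zero invariant 8-form $\alpha$ does not vanish on $\mathbb O\oplus0$.* For $a\ne b$, the map $\exp(tI_aI_b)=I_a(I_a\cos t+I_b\sin t)$ lies in $\mathrm{Spin}(9)$, so $D(I_aI_b)\alpha=0$. For $i\le7$, write $D(I_i)=E_i+F_i$, where $E_i$ raises the degree in $dy$ by one and $F_i$ lowers it by one. On $V$, and hence on $\bigwedge V$,
$$D(I_iI_8)=E_i-F_i,\qquad F_iE_i-E_iF_i=D(I_8).$$
Let $\beta$ be the non-zero component of $\alpha$ of least degree $j$ in $dy$. Comparing degrees shows that $\beta$ is killed by every $F_i$, and by every $D(I_aI_b)$ with $a<b\le7$. Also $D(I_8)\beta=\lambda\beta$, where $\lambda=8-2j$. Therefore
$$192\,\beta=C\beta=\lambda^2\beta+2\sum_{i=0}^7(E_iF_i+F_iE_i)\beta=(\lambda^2+16\lambda)\,\beta .$$
Since $|\lambda|\le8$, this forces $\lambda=8$, that is, $j=0$.

So restriction to $\mathbb O\oplus0$ embeds the invariant 8-forms in the line $\bigwedge^8\mathbb O^*$. ∎
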